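\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KSp}{\mathcal{X}_\mathit{Kh}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\rKh}{\widetilde{\mathit{Kh}}}
\newcommand{\be}{\beta_e}
\newcommand{\bo}{\beta_o}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\im}{im}
\newcommand{\rSq}{\widetilde{\Sq}{}^2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}
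\title[Khovanov Steenrod squares using Bocksteins]{Khovanov Steenrod squares\\ using even and odd Bocksteins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lipshitz-Sarkar operation $\Sq^2$ on Khovanov cohomology is defined using a framed flow category. We prove that, for every link, it is the sum of an explicit expression in the Bocksteins of even and odd Khovanov cohomology and two copies of an operation on reduced cohomology. We also show that the commutator of $\Sq^2$ with Shumakovitch's operator is, up to a Bockstein term, the second differential of Szab\'o's spectral sequence.

The reduced operation vanishes for links of homological width two. For these links, which include all links of Turaev genus one, we prove the conjecture of Lobb, Orson and Sch\"utz on Chang summands, and show that $\Sq^2$ refines Rasmussen's invariant only when the odd Bockstein does. In Turaev genus one the whole stable homotopy type can be recovered from the even and odd chain complexes. We also complete a calculation for the torus link $T_{5,5}$ which had been left open.
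\end{abstract}

\maketitle

\section{Introduction}

Lipshitz and Sarkar \cite{LS1} realized the Khovanov cohomology of a link $L$ as the cohomology of a spectrum $\KSp(L)=\bigvee_q\KSp^q(L)$. The first piece of information in this spectrum that is missing from the integral Khovanov complex is the operation $\Sq^2$. It can be computed from the low-dimensional moduli spaces of a flow category \cite{LS2,LOS}. It separates links with the same Khovanov cohomology \cite{Seed}, and it improves Rasmussen's bound on the slice genus \cite{LS3}.

The computations display patterns which the definition does not explain. No wedge summand $\mathbb{C}P^2$ was found in them, see \cite[Question 5.2]{LS2}. Lobb, Orson and Sch\"utz observed more: each Chang space they encountered had a $\Z/2$ summand in its cohomology, and they conjectured that this always happens \cite[Conjecture 2.1]{LOS}. Cooper, Paul and Seguin \cite[\S 6]{CPS} noticed that in small knots $\Sq^2$ is related to the second differential of Szab\'o's spectral sequence \cite{Sz}, although the two operations have different bidegrees.

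In this paper we prove an identity, valid for all links, which accounts for these patterns. It says that the part of $\Sq^2$ which does not come from reduced cohomology is determined by even and odd Khovanov complexes, with no homotopy theory.

\subsection{Bocksteins and the second Steenrod square}

Write $\Kh=\Kh(L;\Z/2)$, fix a basepoint on $L$, and let $[A,B]=AB+BA$. We use five operations on $\Kh$.
\begin{itemize}
\item The Bockstein $\be=\Sq^1$ of the integral Khovanov complex, of bidegree $(1,0)$.
\item The Bockstein $\bo$ of the odd Khovanov complex \cite{ORS}, of bidegree $(1,0)$.
\item Multiplication $X$ at the basepoint, of bidegree $(0,-2)$.
\item Shumakovitch's operator $\nu$ \cite{Sh1}, of bidegree $(0,2)$.
\item Turner's differential $h$ \cite{Tu}, of bidegree $(1,2)$.
\end{itemize}
We have $X^2=\nu^2=0$ and $[X,\nu]=1$. Reduced cohomology $\rKh$ is the kernel of $X$, and with the usual grading shift
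\begin{equation}\label{eq:split}
\Kh^{i,q}=\rKh{}^{i,q+1}\oplus\nu\,\rKh{}^{i,q-1}.
\end{equation}
For an operation $T$ on $\rKh$ we write $T\oplus T$ for the operation acting by $T$ on both summands. Let $\rSq$ be the second Steenrod square of the reduced spectrum \cite[\S 8]{LS1}, and put
\[
\Theta=\rSq+\be\bo+\bo\be\colon\ \rKh{}^{i,q}\longrightarrow\rKh{}^{i+2,q}.
\]
Our main result expresses $\Sq^2$ through $\Theta$ and the five operations above. It is useful because $\Theta$ often vanishes for degree reasons when $\Sq^2$ does not. We do not compute $\Theta$ in general, and so we do not decide the conjecture of \cite{LOS} for all links. We show that it can fail only where $\Theta$ is non-zero.

Composites of the two Bocksteins were first studied by Putyra and Shumakovitch \cite{PS}, and the relation $h=[\be,\nu]$ is due to Shumakovitch \cite{Sh2}. Our identity is also in keeping with calculations of Rajapakse \cite{Raj}. She found that the square of $T_{3,4}$ disappears when $\KSp$ is replaced by one of the spectra of \cite{SSS} that are twisted by the odd signs. Those spectra are not used here.

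\subsection{Combinatorial arguments}

The only input from homotopy theory in the proof of the identity is the cochain formula for $\Sq^2$ from \cite{LS2,LOS}. We rewrite it as the sign of a permutation, in line with the usual description of the first stable stem. The failure of this sign to commute with $\nu$ is a sum over the two-dimensional faces of the cube, and each face contributes the sign of a few short cycles. The odd signs alternate along these cycles, and this is how odd Khovanov cohomology enters a question about the even spectrum. If we orient the same cycles using a decoration of the diagram, we obtain Szab\'o's differential.

\subsection{Plan of the paper}

Section \ref{sec:calc} contains the applications. They rest on the following result, which we state here in a shortened form.

\medskip
{\bf Theorem \ref{thm:main}.} {\sl For every link,
\[
\Sq^2=\be\bo+\bo\be+\be X\nu\be+\Theta\oplus\Theta .
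\]}

In Section \ref{sec:formula} we fix conventions and put the formula for $\Sq^2$ into the form we need. Section \ref{sec:comm} proves Theorem \ref{thm:main}. Section \ref{sec:szabo} makes the comparison with Szab\'o's spectral sequence.

\medskip
{\bf Theorem \ref{thm:szabo}.} {\sl For every link, Szab\'o's second differential is
\[
\mathbf d_2=[\Sq^2,\nu]+h\be .
\]}

\section{Calculations}\label{sec:calc}

We say that $L$ has \emph{width at most two} if $q-2i$ takes at most two values $\delta,\delta+2$ on the support of $\rKh{}^{i,q}$. An operation of bidegree $(2,0)$ changes $q-2i$ by $4$, so for such a link $\rSq=0$ and $\Theta=0$.

A link of Turaev genus at most one has width at most two, and the same two diagonals serve for all fields of coefficients \cite{CKS}. Non-split almost alternating links are examples, and so are non-split Montesinos links \cite{AK}.

\subsection{Chang spaces}

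The Chang spaces are $X(\eta)$, $X({}_p\eta)$, $X(\eta q)$ and $X({}_p\eta q)$, where $p$ and $q$ are powers of $2$; see \cite{Baues}. On each of them $\Sq^2$ has rank one, and $X(\eta)$ is a suspension of $\mathbb{C}P^2$.

\begin{theorem}\label{thm:chang}
Suppose that $\Theta$ vanishes in the quantum degrees $q\pm1$. Then in quantum degree $q$
\begin{equation}\label{eq:P}
\Sq^2(\ker\Sq^1)\subset\im\Sq^1\qquad\text{and}\qquad[\Sq^1,\Sq^2]=0 .
\end{equation}
Every wedge summand of $\KSp^q(L)$ on which $\Sq^2$ is non-zero has a $\Z/2$ summand in its integral cohomology.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} we have $\Sq^2=\be\bo+\bo\be+\be X\nu\be$ in this degree. If $\be z=0$ then $\Sq^2z=\be\bo z$. Moreover $\be\Sq^2$ and $\Sq^2\be$ both equal $\be\bo\be$. This proves \eqref{eq:P}.

Let $Y$ be a wedge summand with no $\Z/2$ summand in its integral cohomology. Then $\Sq^1$ vanishes on $H^*(Y;\Z/2)$. This space is a direct summand of $\Kh$ over the Steenrod algebra, so it meets $\im\Sq^1$ trivially. By \eqref{eq:P}, $\Sq^2$ vanishes on it.
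\end{proof}

\begin{corollary}\label{cor:conj}
The conjecture of Lobb, Orson and Sch\"utz holds, and in particular no suspension of $\mathbb{C}P^2$ is a wedge summand of $\KSp(L)$, for the following links:
\begin{enumerate}
\item links of width at most two;
\item links for which $\Sq^1$ and $\Sq^2$ vanish on reduced cohomology, such as connected sums of links of width at most two whose reduced integral cohomology has no $\Z/2$ summand;
\item split unions of links of these two kinds.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first two cases $\Theta=0$. For the examples in (2), recall that the reduced spectrum of a connected sum is the smash product of the reduced spectra \cite{LLS}.

The unreduced spectrum of a split union is also a smash product \cite{LLS}, so for (3) it suffices to show that \eqref{eq:P} passes to tensor products. The commutator $[\Sq^1,\Sq^2]$ is a derivation, so it vanishes on the product. The kernel of $\Sq^1$ on the product is spanned by classes $\Sq^1u$ and by classes $a\otimes b$ with $\Sq^1a=\Sq^1b=0$. In the first case $\Sq^2\Sq^1u=\Sq^1\Sq^2u$. In the second, $\Sq^2(a\otimes b)=\Sq^2a\otimes b+a\otimes\Sq^2b$ lies in $\im\Sq^1$.
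\end{proof}

\subsection{Links of width two}

\begin{theorem}\label{thm:width}
If $L$ has width at most two, then
\[
\Sq^2=X(\bo h+h\bo+h\be)=X(\mathbf d_2+h\be).
\]
Suppose in addition that the reduced cohomology over every field lies on the same two adjacent diagonals. Then the stable homotopy type of $\KSp(L)$ is determined by the integral Khovanov complex together with the operations $\bo$, $X$ and $\nu$ on $\Kh$. It is a wedge of Moore spectra and Chang spaces, and the number of Chang summands of $\KSp^q(L)$ is the rank of
\[
\bo h+h\bo+h\be\colon\ \rKh{}^{*,q-1}\longrightarrow\rKh{}^{*+2,q+1}.
\]
\end{theorem}

\begin{proof}
The formulas follow from Theorems \ref{thm:main} and \ref{thm:szabo}, since $\rSq=0$. Under the additional hypothesis, the cohomology of $\KSp^q(L)$ over every field lies in the same three consecutive degrees. By the theorems of Whitehead and Chang \cite{Baues}, such a spectrum is a wedge of Moore spectra and Chang spaces. It is determined by its integral and mod $2$ cohomology, the coefficient and Bockstein maps between them, and $\Sq^2$. The number of Chang summands is the rank of $\Sq^2$.

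Finally, $D=\bo h+h\bo+h\be$ commutes with $X$. Hence $XD$ vanishes on the first summand of \eqref{eq:split}, and sends $\nu y$ to $Dy$ for $y\in\rKh$.
\end{proof}

In particular, a link of Turaev genus one has the homotopy type of a wedge of Moore spectra unless its reduced even or odd cohomology has a $\Z/2$ summand.

\begin{example}
For $T_{3,4}$ the group $\rKh$ has generators in bidegrees $(0,6)$, $(2,10)$, $(3,12)$, $(4,12)$ and $(5,16)$. The map $h$ sends the second to the third. The reduced odd cohomology has a $\Z/2$ in bidegree $(4,12)$, so $\bo$ sends the third to the fourth. The formula gives $\Sq^2\neq0$ on $\Kh^{2,11}$, as computed in \cite{LS2}.

For the split union of two trefoils $\bo=0$, and the square $\Sq^1\otimes\Sq^1$ given by the Cartan formula is the term $\be X\nu\be$. Now add a split unknot and place the basepoint on it. The same square becomes a reduced operation, and $\Theta\neq0$. So the last term of Theorem \ref{thm:main} is needed from width three onwards.
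\end{example}

\subsection{The torus link $T_{5,5}$}

The calculation of $\Sq^2$ for $T_{5,5}$ in quantum degree $29$ was left unfinished in \cite[\S 2.1]{LOS}. That degree is singled out there because its integral cohomology has no $\Z/2$ summand, so that a non-trivial square would have produced a new Chang space.

\begin{corollary}
The operation $\Sq^2$ vanishes on $\KSp^{29}(T_{5,5})$.
\end{corollary}

\begin{proof}
We use the cohomology groups tabulated in \cite[\S 2.1]{LOS}. The group $\rKh$ lies in homological degrees $7,8$ for $q=28$, and in degrees $9,10$ for $q=30$. So $\Theta$ vanishes in both quantum degrees. Apply Theorem \ref{thm:chang} to the whole spectrum $\KSp^{29}(T_{5,5})$.
\end{proof}

\subsection{Refinements of Rasmussen's invariant}

We recall the definitions of \cite{LS3}. Let $K$ be a knot, $(C,d+h)$ its filtered Bar-Natan complex over $\Z/2$, and $F_q\subset C$ the subcomplex in quantum degrees at least $q$. Let $\alpha$ be an operation on $\Kh$ preserving the quantum degree. Consider the classes in $H^0(F_q)$ whose image in $\Kh^{0,q}$ lies in $\im\alpha$, and let $V^\alpha_q$ be their image in $H^0(C)\cong(\Z/2)^2$. Then
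\[
r^\alpha_+=1+\max\{q:V_q^\alpha\neq0\},\qquad s^\alpha_+=3+\max\{q:V_q^\alpha=H^0(C)\},
\]
and $r^\alpha_-,s^\alpha_-$ are the negatives of these numbers for the mirror. For $\alpha=\Sq^2$ these invariants were introduced in \cite{LS3}, and for $\alpha=\bo$ in \cite{SSS}; see \cite{Sch,DLS} for calculations. In both cases $r_+^\alpha$ and $s_+^\alpha$ equal $s$ or $s+2$, where $s$ is Rasmussen's invariant over $\Z/2$.

\begin{theorem}
For a knot of width at most two,
\[
r_-^{\bo}\le r_-^{\Sq^2}\le s\le r_+^{\Sq^2}\le r_+^{\bo}\qquad\text{and}\qquad
s_-^{\bo}\le s_-^{\Sq^2}\le s\le s_+^{\Sq^2}\le s_+^{\bo}.
\]
\end{theorem}

\begin{proof}
Since $X$ commutes with $\bo$ and $h$ on cohomology, Theorem \ref{thm:width} gives $\im\Sq^2\subset\im\bo+\im h$. Let $y$ be a Khovanov cocycle of bidegree $(-1,q-2)$. Then $hy=(d+h)y$ is a cocycle of $F_q$ which is a coboundary in $C$. Adding such a cocycle to a class in $H^0(F_q)$ does not change its image in $H^0(C)$, and changes its image in $\Kh^{0,q}$ by the class of $hy$. Hence $V^{\Sq^2}_q\subset V_q^{\bo}$ for all $q$. The same argument applies to the mirror.
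\end{proof}

\section{Steenrod squares and ordered matchings}\label{sec:formula}

From now on we work with a fixed diagram. Matrices have entries in $\Z/2$ unless we say otherwise.

\subsection{Arrows and pairs}

A Khovanov generator is a vertex of the cube together with a square-free monomial in the circles of that resolution. We call a circle \emph{labelled} if it occurs in the monomial. The differential $d$ and the map $h$ are sums over the edges of the cube, and on the circles involved they are given by
\[
\begin{array}{lll}
\text{merge of $A,B$ to $C$:}& d\colon 1\mapsto1,\ A\mapsto C,\ B\mapsto C, & h\colon AB\mapsto C,\\[2pt]
\text{split of $C$ to $A,B$:}& d\colon 1\mapsto A+B,\ C\mapsto AB, & h\colon 1\mapsto 1,
\end{array}
\]
with all other values zero. We write $d_i$ and $h_i$ for the parts which change the resolution at the crossing $i$. Since $d+h$ is a differential, $[d,h]=0$ and $h^2=0$. The operator $\nu$ deletes one circle from a monomial in all possible ways, and $X$ multiplies by the circle through the basepoint.

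There is a \emph{$d$-arrow} $x\to y$ if $y$ occurs in $dx$, and a \emph{$\nu$-arrow} $x\to y$ if $y$ occurs in $\nu x$. Paths of two arrows come in pairs, of two kinds.

\emph{Face pairs.} Two generators are joined by either no paths or two paths of two $d$-arrows, one on each side of a face of the cube. The only exception is a \emph{ladybug} face, where two linked arcs lie on opposite sides of one circle. There we may have two paths on each side, and the ladybug matching of \cite{LS1} pairs them across the face. The face pairs are the intervals in the one-dimensional moduli spaces. Let $\Delta$ be the matrix counting them.

\emph{Mixed pairs.} A \emph{mixed path} consists of one $d$-arrow and one $\nu$-arrow, in either order. From the formulas above, two generators $x,y$ are joined by either no mixed paths or exactly two. If $y$ occurs in $hx$, the two paths use the $\nu$-arrow at the same step, first at a merge and last at a split. We call such a pair \emph{exceptional}. In every other pair, one path begins with the $\nu$-arrow and the other ends with it. Hence each $d_i$ commutes with $\nu$, and the matrix counting mixed pairs is
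\begin{equation}\label{eq:n}
n=\nu d+h .
\end{equation}

\subsection{Even and odd signs}\label{subsec:signs}

Let $r$ be a $\Z/2$-valued function on arrows. We write $d^r$ and $\nu^r$ for the matrices in which each arrow is weighted by $r$. We extend $r$ to paths by summing over their arrows.

The integral Khovanov differential has coefficients $(-1)^s$, where $s$ depends only on the edge of the cube. The two paths of a face pair have different values of $s$. The odd theory gives a second sign function, which is also defined on $\nu$-arrows.

There are two ladybug matchings, and two types of edge assignment for the odd theory, called X and Y in \cite{ORS}. In each case the two choices are exchanged by turning the diagram over, which does not change the link. We fix either ladybug matching, and use the type of edge assignment provided by the next lemma.

\begin{lemma}\label{lem:odd}
For one of the two types of edge assignment there is a function $t$ on arrows such that the odd differential has coefficients $(-1)^t$ in a monomial basis, and the two paths of every face pair and every mixed pair have different values of $t$. Furthermore, $\bo$ commutes with $\nu$ and $X$.
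\end{lemma}

\begin{proof}
The odd complex assigns to a vertex the exterior algebra on its circles. Up to the edge assignment, a merge acts as the quotient map and a split as $\omega\mapsto(A-B)\wedge\omega$. Choose a sign for each monomial. This defines $t$ on $d$-arrows.

If a face is not a ladybug, the two paths of a face pair cancel in the odd complex, so their values of $t$ differ. On a ladybug face, the product of the coefficients of two matched paths is the product of the four edge signs and a sign which depends only on the oriented configuration. Reversing one of the two arcs changes the latter sign. It also exchanges the two oriented types of ladybug, and hence changes the product of edge signs prescribed for the face. The product of coefficients is therefore the same for all ladybug pairs, and it is opposite for assignments of types X and Y. We take the type for which it is $-1$.

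Let $\iota$ be the antiderivation taking each circle to $1$. It commutes with merges and anticommutes with splits. The number $\mu(v)$ of merges on a path from the initial vertex to $v$ depends only on $v$. So $(-1)^{\mu}\iota$ anticommutes with the odd differential, and it reduces to $\nu$. Its coefficients define $t$ on $\nu$-arrows, and the two paths of a mixed pair cancel. This integral lift of $\nu$ also shows that $[\bo,\nu]=0$. Exterior multiplication by the circle through the basepoint gives an integral lift of $X$ in the same way.
\end{proof}

Summing $s$ and $t$ over paths of length two gives the first two identities below. The third holds because $\nu$ commutes with the map on each edge.
\begin{equation}\label{eq:ids}
[d,d^s]=[d,d^t]=\Delta,\qquad [d^t,\nu]+[d,\nu^t]=n,\qquad [d^s,\nu]=[\Delta,\nu]=0 .
\end{equation}
In particular $M=d^s+d^t$ commutes with $d$.

It is convenient to represent a cocycle $c$ by a finite \emph{family} $C$ of generators of the same bidegree, repetitions allowed, whose sum mod $2$ is $c$. The number of $d$-arrows from members of $C$ to a generator $y$ is even, and we write it as $2k(y)$. Using the integral sum of $C$ as a lift of $c$, we find
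\begin{equation}\label{eq:bock}
\be[c]=[k+d^sc],\qquad\bo[c]=[k+d^tc].
\end{equation}
Thus $M$ induces $\be+\bo$ on cohomology.

\subsection{The square as the sign of a permutation}

\begin{definition}
An \emph{ordered matching} of a finite set is a partition into ordered pairs. For two ordered matchings $\cP,\cP'$ of the same set, let $\langle\cP,\cP'\rangle\in\Z/2$ be the parity of a permutation carrying $\cP$ to $\cP'$.
\end{definition}

This is well defined, since exchanging two pairs is an even permutation. It is additive under disjoint union, and $\langle\cP,\cP'\rangle+\langle\cP',\cP''\rangle=\langle\cP,\cP''\rangle$. Regard the pairs of $\cP$ and $\cP'$ as directed edges. They form a union of cycles, and after choosing a direction of travel on each cycle we have
\begin{equation}\label{eq:cycles}
\langle\cP,\cP'\rangle=\sum_{\text{cycles}}\bigl(1+\#\{\text{edges pointing forwards}\}\bigr).
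\end{equation}
Indeed, both sides equal $1$ for a single cycle with all edges pointing forwards, and both change when one pair is reversed.

Let $C$ represent the cocycle $c$. For each $y$ choose an ordered matching of the $2k(y)$ $d$-arrows from $C$ to $y$, and call the whole choice $\cC$. The paths of two $d$-arrows from $C$ to a generator $z$ now carry two ordered matchings. One is obtained by applying $\cC$ to the first arrow, and is again denoted $\cC$. The other, $\cI$, consists of the face pairs, with the path having $s=0$ placed first. Put $\sigma(z)=\langle\cC,\cI\rangle$.

In the Khovanov flow category the framing value of an interval depends only on its face \cite{LS2}. Let $F$ be the matrix counting face pairs weighted by this value. It is a sum of composites of edge maps, so $[F,\nu]=0$.

\begin{lemma}\label{lem:formula}
We have $\Sq^2[c]=[\sigma+d^sk+Fc]$.
\end{lemma}

\begin{proof}
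Suppose first that $C$ has no repetitions. The formula of \cite{LS2}, in the form given in \cite[\S 3.2]{LOS}, uses the cycles formed by $\cC$ and $\cI$. It regards an edge as directed only if its two ends have the same value of $s$. The coefficient of $z$ in a cocycle representing $\Sq^2[c]$ is then
\[
(Fc)(z)+\sum_{\text{cycles}}\bigl(1+\#\{\text{directed edges pointing forwards}\}\bigr).
\]
By \eqref{eq:cycles}, the sum differs from $\sigma(z)$ by the number $N$ of forward-pointing edges whose ends have different values of $s$.

Modulo $2$, the number $N$ is the number of edges traversed from $s=0$ to $s=1$, plus the number of edges ordered from $s=1$ to $s=0$. The first of these is the number of vertices with $s=1$ minus the number of edges with $s=1$ at both ends. Exactly half of the vertices have $s=1$, and this number is $(dk)(z)$. Hence $N$ is $(dk)(z)$ plus the number of edges whose first vertex has $s=1$. All such edges belong to $\cC$. Let $g(y)$ be the sum of $s$ over the first members of the pairs at $y$. Then
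\[
N=(dk+dg+d^sk)(z),
\]
which proves the lemma in this case.

In general, changing $\cC$ at $y$ changes $\sigma$ by a multiple of $dy$. If two members of $C$ are the same generator $x$, we may therefore match the arrows from the first with the corresponding arrows from the second. Each face pair starting at $x$ then gives a $4$-cycle with two edges pointing forwards. The two members contribute $\Delta x$ to $\sigma$ and $dx$ to $k$. Their total contribution is $\Delta x+d^sdx=dd^sx$, a coboundary, so they can be removed.
\end{proof}

\section{The commutator with Shumakovitch's operator}\label{sec:comm}

\begin{theorem}\label{thm:main}
For every link, the following identities hold on $\Kh(L;\Z/2)$:
\begin{align}
[\Sq^2,\nu]&=\bo h+h\bo+h\be,\label{eq:main1}\\
\Sq^2&=X(\bo h+h\bo+h\be)+\rSq\oplus\rSq,\label{eq:main2}\\
\Sq^2&=\be\bo+\bo\be+\be X\nu\be+\Theta\oplus\Theta.\label{eq:main3}
\end{align}
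\end{theorem}

The proof is completed in Subsection \ref{subsec:proof}. We first express the commutator by a matrix $E$ defined face by face, and then identify $E$.

\subsection{The defect of a face}

Choose an order on each mixed pair. For generators $x,z$ let $W(x,z)$ be the set of paths from $x$ to $z$ made of two $d$-arrows and one $\nu$-arrow. Write $W=W_1\sqcup W_2\sqcup W_3$ according to the position of the $\nu$-arrow.

The first two arrows of a path belong to a face pair or a mixed pair. Replacing them by the other member of the pair defines an ordered matching $\cF$ of $W(x,z)$. The last two arrows define an ordered matching $\cL$ in the same way.

\begin{definition}
Let $\varepsilon$ be the matrix with entries $\varepsilon(x,z)=\langle\cF,\cL\rangle$. Let $Q$ be the matrix which, on a face with crossings $i$ and $j$, equals
\[
d_jh_i+h_id_j=d_ih_j+h_jd_i .
\]
The \emph{defect} is $E=\varepsilon+Q$.
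\end{definition}

\begin{lemma}\label{lem:defect}
On cohomology $[\be,\nu]=h$. For every cocycle $c$,
\[
[\Sq^2,\nu][c]=[Ec]+h\be[c].
\]
\end{lemma}

\begin{proof}
Let $C,k,\cC,\sigma$ be as in Lemma \ref{lem:formula}. Let $C'$ be the family with one member for each $\nu$-arrow starting in $C$, namely its endpoint. It represents $\nu c$. Choose corresponding data $k',\cC',\sigma'$.

The mixed paths from $C$ to a generator $y$ are the $d$-arrows from $C'$ to $y$, together with the $d$-arrows from $C$ to $y_0$ for each $\nu$-arrow $y_0\to y$. Counting them and using \eqref{eq:n} gives
\begin{equation}\label{eq:k}
k'+\nu k=nc=hc .
\end{equation}
Together with \eqref{eq:bock} this gives $[\be,\nu]=h$. The same set of mixed paths has one ordered matching made from $\cC'$ and $\cC$, and another made of mixed pairs. Let $u(y)$ be their relative parity.

Now fix $z$, and let $W$ be the disjoint union of the sets $W(x,z)$ over the members $x$ of $C$. We pass from $\cF$ to $\cL$ through two intermediate ordered matchings of $W$:
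\[
\begin{array}{c|ccc}
&W_1&W_2&W_3\\\hline
\cP_1&\cC'&\cC&\cI\\
\cP_2&\cI&\cC&\cC
\end{array}
\]
The matchings $\cF$ and $\cP_1$ agree on $W_3$, and $\langle\cF,\cP_1\rangle=(du)(z)$. Comparing on $W_1$ and $W_3$ gives $\langle\cP_1,\cP_2\rangle=(\sigma'+\nu\sigma)(z)$. The matchings $\cP_2$ and $\cL$ agree on $W_1$. On $W_2\sqcup W_3$ they form one $4$-cycle for each choice of a pair of $\cC$ at some $y$ and a mixed pair from $y$ to $z$. Each such cycle has two edges pointing forwards, so $\langle\cP_2,\cL\rangle=(nk)(z)$. Adding the three terms, and using $nk=d\nu k+hk$, we obtain
\[
\sigma'+\nu\sigma\equiv\varepsilon c+hk
\]
modulo coboundaries. Since $\nu$ commutes with $d^s$ and $F$, Lemma \ref{lem:formula} and \eqref{eq:k} show that $[\Sq^2,\nu][c]$ is represented by
\[
\varepsilon c+hk+d^shc=\varepsilon c+h(k+d^sc)+[d^s,h]c .
\]
The middle term represents $h\be[c]$.

Let $h^s$ be $h$ weighted by $s$. On a face, $[d,h]=0$ says that $d_jh_i+h_jd_i=d_ih_j+h_id_j$. In $[d^s,h]+[d,h^s]$ each side of this equation is weighted by the value of $s$ on the corresponding side of the face. These two values add up to $1$, so
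\[
[d^s,h]+[d,h^s]=d_jh_i+h_jd_i=Q+hd
\]
on the face. Thus $[d^s,h]c\equiv Qc$, and the lemma follows.
\end{proof}

\subsection{The cycles of a face}

\begin{lemma}\label{lem:table}
If $Q(x,z)=0$, all cycles formed by $\cF$ and $\cL$ on $W(x,z)$ are hexagons. If $Q(x,z)=1$, there is a single cycle. It has length $4$ or $8$, and contains exactly one exceptional pair at each of the two crossings.
\end{lemma}

\begin{proof}
Let $i,j$ be the two crossings, represented by surgery arcs. We describe a path by a word such as $\nu ij$, read from left to right.

Suppose that $x$ and $z$ differ on a circle which meets neither arc. Then every path uses its $\nu$-arrow on that circle. Each face pair gives the hexagon
\begin{equation}\label{eq:hex}
\nu ij,\quad i\nu j,\quad ij\nu,\quad ji\nu,\quad j\nu i,\quad \nu ji ,
\end{equation}
and $Q(x,z)=0$. We may therefore ignore circles which meet neither arc.

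If no circle meets both arcs, then $d_j$ commutes with $h_i$ and $Q=0$. A non-empty $W(x,z)$ then consists of the six ways to interleave a mixed pair at one crossing with an arrow at the other, and these form a hexagon.

There remain five shapes, up to exchanging $i$ and $j$.
\begin{enumerate}
\item[I.] The arc $i$ merges $A$ into $C$, and $j$ merges $B$ into $C$. The final circle is $T$.
\item[II.] The arc $i$ splits $A$ off $T$, and $j$ splits $B$ off $T$. What remains of $T$ is $C$.
\item[III.] The arc $i$ merges $A$ into $C$, and $j$ splits $B$ off $C$. The final circles are $T$ and $B$.
\item[IV.] Both arcs join $A$ to $B$. The final circles are $S$ and $T$.
\item[V.] The face is a ladybug, with initial circle $A$ and final circle $T$.
\end{enumerate}
Table \ref{tab} lists all pairs $(x,z)$ allowed by the quantum grading, with the number of paths for each word and the value of $Q$. Every entry is read off from the formulas for $d$, $h$ and $\nu$.

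\begin{table}[ht]
\[
\begin{array}{c|l|cccccc|c}
&x\mapsto z&\nu ij&i\nu j&ij\nu&ji\nu&j\nu i&\nu ji&Q\\\hline
\mathrm{I}&A,B,C\mapsto1&1&1&1&1&1&1&0\\
&AC\mapsto T&2&0&0&0&2&2&0\\
&BC\mapsto T&2&2&0&0&0&2&0\\
&AB\mapsto T&2&2&0&0&2&2&1\\\hline
\mathrm{II}&T\mapsto AB,AC,BC&1&1&1&1&1&1&0\\
&1\mapsto A&0&0&2&2&2&0&0\\
&1\mapsto B&0&2&2&2&0&0&0\\
&1\mapsto C&0&2&2&2&2&0&1\\\hline
\mathrm{III}&1\mapsto1&0&0&2&2&2&0&0\\
&C\mapsto T,B;\ \ A\mapsto B&1&1&1&1&1&1&0\\
&A\mapsto T&1&1&1&1&3&1&1\\
&AC\mapsto TB&2&0&0&0&2&2&0\\\hline
\mathrm{IV}&1\mapsto1&0&0&2&2&0&0&1\\
&A,B\mapsto S,T&1&1&1&1&1&1&0\\
&AB\mapsto ST&2&0&0&0&0&2&1\\\hline
\mathrm{V}&1\mapsto1&0&2&2&2&2&0&1\\
&A\mapsto T&2&2&0&0&2&2&1
\end{array}
\]
\caption{The paths across a connected face.}\label{tab}
\end{table}

A path is determined by its two intermediate generators, so there are no cycles of length two. The rows with four or six paths therefore give a single cycle. In the rows with four paths, this cycle alternates between face pairs and exceptional pairs, one at each crossing.

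For the rows with eight paths we write out the cycles. A subscript on $\nu$ names the circle whose label is deleted, and a subscript on a split names the circle which receives the new label. In shape I a merged circle keeps the name $A$ or $B$. In shape V the crossing $i$ creates circles $U,V$ and $j$ creates $U',V'$, where the ladybug matching pairs $U$ with $U'$.
\[
\begin{array}{ll}
\mathrm{I},\ AB\mapsto T:&\nu_Aij,\ \nu_Aji,\ j\nu_Ai,\ j\nu_Bi,\ \nu_Bji,\ \nu_Bij,\ i\nu_Bj,\ i\nu_Aj;\\[2pt]
\mathrm{III},\ A\mapsto T:&\nu ij,\ i\nu j,\ ij\nu,\ j_Bi\nu,\ j_B\nu_Bi,\ j_C\nu_Ci,\ j_C\nu_Ai,\ \nu j_Ci;\\[2pt]
\mathrm{V},\ 1\mapsto1:&i_U\nu j,\ i_Uj\nu,\ j_{U'}i\nu,\ j_{U'}\nu i,\ j_{V'}\nu i,\ j_{V'}i\nu,\ i_Vj\nu,\ i_V\nu j .
\end{array}
\]
Each is a single cycle with one exceptional pair at each crossing. The other two rows follow from the first and third by duality, that is, by reversing all paths and exchanging labelled with unlabelled circles.
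\end{proof}

\begin{lemma}\label{lem:E}
For any choice of orders on the mixed pairs, $E=[M,n]+[d,K]$ for some matrix $K$. Hence $E$ commutes with $d$, and it induces $[\be+\bo,h]$ on cohomology.
\end{lemma}

\begin{proof}
Reversing the mixed pairs recorded by a matrix $K$ changes $\varepsilon$ by $[d,K]$. So we may order every mixed pair with the path having $t=0$ first.

By Lemma \ref{lem:odd}, the value of $t$ on paths of length three alternates along every cycle in $W(x,z)$. Let $\cF_0$ and $\cL_0$ be the matchings $\cF$ and $\cL$, reordered so that every pair runs from $t=0$ to $t=1$. In a cycle of length $2m$ exactly $m$ edges now point forwards. By \eqref{eq:cycles} and Lemma \ref{lem:table}, $\langle\cF_0,\cL_0\rangle=Q(x,z)$. Therefore
\[
E(x,z)=\langle\cF,\cF_0\rangle+\langle\cL,\cL_0\rangle
\]
is the sum of $t$ over the first members of all pairs in $\cF$ and $\cL$.

Let $R$ be the matrix which sums $t$ over the first members of face pairs. The pairs of $\cF$ contribute $d^tn+\nu R+\nu^t\Delta$, and those of $\cL$ contribute $nd^t+R\nu+\Delta\nu^t$. So
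\begin{equation}\label{eq:E}
E=[d^t,n]+[\nu^t,\Delta]+[R,\nu].
\end{equation}

The function $r=s+t$ takes the same value on both paths of a face pair. This value is $t$ of the first path, and exactly one of the two paths has $s=1$. Thus $R$ is the sum of $s(\gamma)r(\gamma)$ over all paths $\gamma$ of two $d$-arrows. Expanding the product gives
\[
R=[d^s,M]+[d,d^{sr}].
\]
By \eqref{eq:ids} we have $[M,\nu]=n+[d,\nu^t]$. Using the Jacobi identity and \eqref{eq:ids} again,
\[
[R,\nu]=[d^s,n]+[\Delta,\nu^t]+\bigl[d,\,[d^s,\nu^t]+[d^{sr},\nu]\bigr].
\]
Substituting in \eqref{eq:E} gives $E=[M,n]+[d,K]$. Finally $M$ and $n=\nu d+h$ commute with $d$, and they induce $\be+\bo$ and $h$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

All identities in this subsection are on cohomology. From $h=[\be,\nu]$ and $\be^2=\nu^2=0$ we get $[\be,h]=[\nu,h]=0$. Lemmas \ref{lem:defect} and \ref{lem:E} now give \eqref{eq:main1}.

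Next, $X$ commutes with $\Sq^2$ and $\be$. The generators in which the circle through the basepoint is labelled span the reduced subcomplex, and the other generators span the quotient. Multiplication by that circle is a bijection from the latter to the former which preserves $d$-arrows, the signs $s$, faces and face pairs. So it commutes with the formulas \eqref{eq:bock} for $\be$ and of Lemma \ref{lem:formula} for $\Sq^2$. The same formulas show that $\Sq^2$ restricts to $\rSq$ on $\rKh$. By Lemma \ref{lem:odd}, $X$ commutes with $\bo$. It commutes with $h$ because $[h,X]=[\be,[\nu,X]]=0$.

An operation commuting with both $X$ and $\nu$ acts diagonally on \eqref{eq:split}. Let $T$ be any operation commuting with $X$. Since $[X,\nu]=1$ and $\nu^2=0$, the commutator $[T,\nu]$ commutes with $X$ and $\nu$. Hence $T+X[T,\nu]$ commutes with both, and it agrees with $T$ on $\rKh$. That is,
\begin{equation}\label{eq:diag}
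T=X[T,\nu]+T|_{\rKh}\oplus T|_{\rKh}.
\end{equation}
Taking $T=\Sq^2$ gives \eqref{eq:main2}.

Put $w=\be+\bo$, so that $w^2=\be\bo+\bo\be$. We have $[w,\nu]=h$, and hence $[w^2,\nu]=[w,h]=[\bo,h]$. By \eqref{eq:main1}, the operation $T=\Sq^2+w^2$ satisfies $[T,\nu]=h\be=\be\nu\be$. Its restriction to $\rKh$ is $\Theta$, and \eqref{eq:diag} gives \eqref{eq:main3}.\qed

\section{Szab\'o's differential}\label{sec:szabo}

A \emph{decoration} of the diagram is an orientation of the surgery arc at each crossing. Szab\'o \cite{Sz} associates to it a differential $d+\mathbf d_2+\mathbf d_3+\cdots$, where $\mathbf d_m$ is a sum over $m$-dimensional faces. In particular $\mathbf d_2$ commutes with $d$, and it induces the second differential of his spectral sequence, of bidegree $(2,2)$. We need only the following properties of the matrix $\mathbf d_2$, which are contained in \cite[\S 2, Definition 3.1, Theorem 5.4]{Sz}.
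\begin{enumerate}
\item[(S1)] On each face it acts as the identity on circles meeting neither arc. Otherwise it depends only on the decorated configuration, up to orientation-preserving diffeomorphism of $S^2$.
\item[(S2)] Its non-zero entries occur only where $Q=1$.
\item[(S3)] Reversing one of the two arcs of a face adds $Q$ on that face.
\end{enumerate}
Szab\'o's rule involves a choice of handedness for ladybug faces, which has to be matched with the conventions of Subsection \ref{subsec:signs}.

\begin{theorem}\label{thm:szabo}
For one of the two ladybug matchings, and the corresponding type of odd edge assignment, we have for every link
\[
\mathbf d_2=[\Sq^2,\nu]+h\be=\bo h+h\bo
\]
on $\Kh(L;\Z/2)$.
\end{theorem}

We use the decoration to order the mixed pairs. In a pair which is not exceptional, the path beginning with the $\nu$-arrow comes first. In an exceptional pair at a merge, the first path deletes the label of the circle at the tail of the arc. At a split, it deletes the label of the circle to the left of the arc.

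\begin{lemma}\label{lem:rules}
With these orders, $E$ satisfies \textup{(S1)}, \textup{(S2)} and \textup{(S3)}.
\end{lemma}

\begin{proof}
Reversing all face pairs of one face changes $\varepsilon$ by $[\Delta,\nu]=0$. So $E$ does not depend on $s$.

We claim that each hexagon has three edges pointing forwards. For the hexagon \eqref{eq:hex} this is immediate. Any other hexagon in Lemma \ref{lem:table} has, up to duality and exchanging $i$ and $j$, the form
\[
\nu_1ij,\quad \nu_1ji,\quad j\nu_1i,\quad j\nu_2i,\quad \nu_2ji,\quad \nu_2ij .
\]
Here $\nu_1$ and $\nu_2$ delete the labels at the two ends of the arc $i$, or on its two sides in the dual case. This hexagon has two face pairs, two exceptional pairs and two other mixed pairs. Of each two, one points forwards and one backwards. This proves the claim, so hexagons contribute zero to \eqref{eq:cycles}. Properties (S1) and (S2) follow.

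Reversing an arc reverses exactly the exceptional pairs at that crossing. Where $Q=1$ there is one such pair in the cycle, by Lemma \ref{lem:table}. This gives (S3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:szabo}]
By Lemmas \ref{lem:defect} and \ref{lem:E}, it suffices to show that $Z=E+\mathbf d_2$ vanishes on cohomology. The matrix $Z$ commutes with $d$, satisfies (S1) and (S2), and is independent of the decoration. Every configuration of circles and arcs arises from a diagram, so we may test the equation $[d,Z]=0$ on any configuration with three arcs.

Colour the regions of the diagram in checkerboard fashion, and give each arc the colour of the region containing it. Two arcs meeting a circle lie on the same side of it exactly when they have the same colour. The \emph{kind} of an edge of the cube records its colour and whether it is a merge or a split. On a face of shape I, II or III with edges of kinds $\tau,\tau'$ we have $Z=c(\tau,\tau')Q$, for a constant $c(\tau,\tau')\in\Z/2$. In these shapes each arc merges or splits off an outer circle. The unique entry of $Q$ starts with only the outer circles to be merged labelled, and ends with only the central circle labelled.

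Let $\tau_0$ be the kind of a black merge. Take two circles joined by an arc $0$ of kind $\tau_0$. Attach an arc $1$ of kind $\tau$ to the first circle and an arc $2$ of kind $\tau'$ to the second, each merging or splitting off an outer circle. Start with only the outer circles to be merged labelled, and consider the coefficient in $[d,Z]$ of the generator with only the final central circle labelled. Applying $Z$ first gives zero. Applying $d_0$, $d_1$ or $d_2$ first gives $c(\tau,\tau')$, $c(\tau_0,\tau')$ or $c(\tau_0,\tau)$. Hence
\[
c(\tau,\tau')=c(\tau_0,\tau)+c(\tau_0,\tau').
\]
Let $K$ be the matrix $h$ with each edge of kind $\tau$ weighted by $c(\tau_0,\tau)$. Then $Z'=Z+[d,K]$ vanishes on all faces except those of shapes IV and V.

On those faces $Z'$ is supported on the four entries with $Q=1$, and its values do not depend on the face. Indeed, in shape IV both arcs have the same colour and $[d,K]=0$, while in shape V there is always one arc of each colour. Add a third arc merging a new circle $N$ into $A$, and apply $[d,Z']=0$. In shape IV, the generators $N$ and $NB$ show that the entries $1\mapsto1$ and $AB\mapsto ST$ of $Z'$ vanish. In shape V, the generator $N$ shows that the entries $1\mapsto1$ and $A\mapsto T$ have a common value $\lambda$.

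Changing the ladybug matching alters $\cF$ by a transposition in the first of these two entries, and $\cL$ by a transposition in the second. It changes no other entry of $E$. So $\lambda=0$ for exactly one of the two matchings. For that matching $Z=[d,K]$, which is zero on cohomology.
\end{proof}

\begin{remark}
Suppose that $\Sq^1$ and $\Sq^2$ vanish on $\rKh$. Then $Xh\be=0$, and Theorems \ref{thm:main} and \ref{thm:szabo} give $\Sq^2=X\mathbf d_2$. For such a link the rank of $\Sq^2$ equals the rank of $\mathbf d_2$ on $\rKh$. This explains the relationship between the two operations seen in small knots in \cite{CPS}. By \eqref{eq:main2}, any departure from it comes from the Steenrod squares of the reduced spectrum.
\end{remark}

\end{document}
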